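\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Separable polarized endomorphisms]
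{Universality of separable polarized endomorphisms in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a smooth projective variety over a finite field.
We construct a smooth compactification $X$ of an affine space on which the Lang isogeny extends to a polarized endomorphism $f$, such that the action of $f$ on the cohomology of $X$ contains, up to a Tate twist, the action of Frobenius on the cohomology of $Z$.
Hence Tate's semisimplicity conjecture for \emph{separable} polarized endomorphisms of smooth \emph{rational} varieties implies the semisimplicity of Frobenius for all smooth projective varieties over finite fields.
For rational varieties, Tate's conjecture holds in dimension at most three, and in dimension four its separable case already implies the semisimplicity of Frobenius for all surfaces.
\end{abstract}

\subjclass[2020]{14G17, 14F20, 14G15, 37P55}
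\keywords{polarized endomorphism, separable endomorphism, Lang isogeny, Frobenius, semisimplicity, flag ideal}

\maketitle
\tableofcontents

\section{Introduction}
We work over a finite field $\F_q$ of characteristic $p$ and over its algebraic closure $k$.

A surjective endomorphism $f$ of a projective variety $X$ is \emph{polarized} if $f^*L\cong L^{\otimes r}$ for an ample line bundle $L$ and an integer $r>1$.
It is \emph{separable} (resp.~\emph{Galois}) if the extension $k(X)/f^*k(X)$ is so.

In characteristic zero, very few varieties have such an endomorphism.
By Meng--Zhang \cite{MZ} and Meng \cite{Me}, an equivariant minimal model program decomposes the $\Q$-factorial klt ones into Fano fibrations over a $Q$-abelian variety.
The smooth rationally connected ones are of Fano type by Yoshikawa \cite{Yo}, and Fakhruddin \cite[Question 4.4]{Fak} asked whether they are toric; see Jiang--Luo \cite{JL} for Galois endomorphisms.

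Over $\F_q$, every projective variety has a polarized endomorphism, namely the Frobenius $F$.
So the search for building blocks starts by assuming $f$ separable, or $\deg f$ prime to $p$; see \cite{Na}, \cite{CMZ} and \cite{KT}.
Our main result shows that separability puts no restriction at all on the motives which can occur, even for Galois endomorphisms of smooth rational varieties.
Recall that the \emph{Lang isogeny} of $\A^N$ is the \'etale Galois cover
$$(x_1,\dots,x_N)\mapsto(x_1^q-x_1,\dots,x_N^q-x_N).$$
We write $H^i$ for geometric $\ell$-adic cohomology, where $\ell\ne p$.

\begin{theorem}\label{main-univ}
Let $Z\subsetneq\PP^n$ be a smooth projective variety over $\F_q$.
Then there is a smooth projective compactification $X$ of $\A^{n+1}$ over $\F_q$ such that the following hold.
\begin{itemize}
\item[(1)] The Lang isogeny extends to a finite Galois endomorphism $f$ of $X$, and $f^*L\cong L^{\otimes q}$ for every line bundle $L$ defined over $\F_q$.
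\item[(2)] The graph of $f$ is rationally equivalent to the graph of $F_X$. In particular, $f^*=F_X^*$ on $H^*(X)$.
\item[(3)] For each $i$, there are maps $\iota:H^i(Z)\to H^{i+2}(X)$ and $\tau:H^{i+2}(X)\to H^i(Z)$, induced by algebraic correspondences, such that $\tau\circ\iota=\mathrm{id}$ and $f^*\circ\iota=q\,\iota\circ F_Z^*$.
\end{itemize}
\end{theorem}

Serre \cite{Se} proved that a polarized endomorphism of a smooth complex projective variety acts semisimply on cohomology.
Tate conjectured the same in every characteristic; we refer to \cite{HT} for a dynamical approach.

\begin{conjecture}[{cf.~\cite[\S3]{Ta}}]\label{conj-tate}
Let $f$ be a polarized endomorphism of a smooth projective variety $X$ over $k$.
Then $f^*|_{H^i(X)}$ is semisimple for every $i$.
\end{conjecture}

The case $f=F_X$ is the semisimplicity conjecture of Grothendieck and Serre.
One might hope that the separable case is much easier, and can be settled by classifying the varieties involved.
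The next result shows that it is at least as hard.

\begin{theorem}\label{main-conj}
Consider all pairs $(X,f)$, where $X$ is a smooth projective compactification of an affine space over some finite field $\F_q$ of characteristic $p$, and $f$ is a polarized endomorphism of $X$ extending the Lang isogeny.
\begin{itemize}
\item[(1)] Suppose Conjecture \ref{conj-tate} holds for all these pairs.
Then Frobenius acts semisimply on the cohomology of every smooth projective variety over every finite field of characteristic $p$.
\item[(2)] Suppose that, for all these pairs and all $j$, the kernel of $f^*-q^j$ on $H^{2j}(X)$ lies in the span of the classes of algebraic cycles.
Then the Tate conjecture on algebraic cycles holds over every finite field of characteristic $p$.
\end{itemize}
\end{theorem}

We can also say in which dimension the difficulty begins.

\begin{theorem}\label{main-dim}
We have the following.
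\begin{itemize}
\item[(1)] Conjecture \ref{conj-tate} holds for every polarized endomorphism of a smooth projective rational variety of dimension at most $3$.
\item[(2)] Suppose Conjecture \ref{conj-tate} holds for the Galois polarized endomorphisms of smooth projective rational fourfolds.
Then Frobenius acts semisimply on the cohomology of every smooth projective surface over every finite field of characteristic $p$.
\end{itemize}
\end{theorem}

\begin{remark}[Relation with earlier work, and limitations]
Nakayama \cite{Na} used Artin--Schreier maps to construct non-toric rational surfaces with non-isomorphic separable endomorphisms, and our construction starts from the same maps.
The new point is to twist a $\PP^n$-bundle over $\PP^1$ so that the Lang isogeny agrees with Frobenius in the fibre coordinates, to an arbitrarily high order along one fibre (Lemma \ref{lem-family}).
Any subvariety of that fibre defined over $\F_q$ may then be blown up.
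The proof of Theorem \ref{main-dim}(1) is the classical positivity argument of Weil and Serre.

Our methods are elementary, and our results fall short of the central problems.
We neither prove nor disprove Conjecture \ref{conj-tate} in general, and we do not prove the converse of Theorem \ref{main-conj}(1).
All the endomorphisms that we construct have degree a power of $p$, so they say nothing about the classification when $\deg f$ is prime to $p$.
\end{remark}

The construction is carried out in Section \ref{sec-def}.
We prove Theorems \ref{main-univ} and \ref{main-conj} in Section \ref{sec-proof}, and Theorem \ref{main-dim} in Section \ref{sec-dim}.

\section{Preliminaries}

\begin{setup}{\bf Notation and terminology}.
Varieties are geometrically integral.
For a variety $X$ over $\F_q$, we denote by $F_X$ the $q$-power Frobenius, and also its base change to $k$.
We set $H^i(X):=H^i_{\text{\'et}}(X_k,\Q_\ell)$ and fix an isomorphism $\Q_\ell(1)\cong\Q_\ell$ over $k$.
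An invertible linear map in characteristic zero is semisimple if and only if a positive power of it is.
So we may enlarge $\F_q$ when proving the semisimplicity of $F_X^*$.

For an ideal sheaf $I$, we denote by $I^{[q]}$ the ideal generated by the $q$-th powers of its local sections.
It is generated by the $q$-th powers of any system of generators of $I$.
Hence this operation commutes with taking inverse image ideals, and it preserves invertibility.
\end{setup}

We recall the part of the blow-up formula that we need.

\begin{lemma}\label{lem-blowup}
Let $Z\subseteq P$ be smooth projective varieties over $\F_q$, with $Z$ of codimension $c\ge2$.
Let $X$ be the blow-up of $P$ along $Z$.
Then there are maps $\iota:H^i(Z)\to H^{i+2}(X)$ and $\tau:H^{i+2}(X)\to H^i(Z)$, induced by algebraic correspondences, such that $\tau\circ\iota=\mathrm{id}$ and $F_X^*\circ\iota=q\,\iota\circ F_Z^*$.
\end{lemma}
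\begin{proof}
Let $j:E\to X$ be the exceptional divisor, $\rho:E\to Z$ the $\PP^{c-1}$-bundle, and $\xi:=-j^*[E]$.
Set $\iota:=j_*\rho^*$ and $\tau(\beta):=-\rho_*(\xi^{c-2}\cup j^*\beta)$.
Since $j^*j_*$ is the cup product with $-\xi$, we have $\tau\iota(\alpha)=\rho_*(\xi^{c-1}\cup\rho^*\alpha)=\alpha$.
The map $\iota:H^i(Z)(-1)\to H^{i+2}(X)$ is Galois equivariant, and this gives the last formula.
\end{proof}

The following terminology comes from the theory of test configurations (cf.~\cite{Od}).

\begin{definition}\label{def-flag}
Let $U_0:=\A^1\times\PP^n$ over $\F_q$, and let $t$ be the coordinate on $\A^1$.
A \emph{flag ideal of length $m\ge1$} is an ideal sheaf on $U_0$ of the form
$$I=I_0+tI_1+\cdots+t^{m-1}I_{m-1}+(t^m),$$
where each $I_j$ is pulled back from an ideal sheaf on $\PP^n$ defined over $\F_q$.
\end{definition}

\begin{lemma}\label{lem-flag}
Set $W_0:=U_0$ and $Y_0:=\{0\}\times\PP^n$.
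For $0\le i<r$, let $W_{i+1}\to W_i$ be the blow-up along a smooth closed subscheme $C_i\subsetneq Y_i$ defined over $\F_q$, and let $Y_{i+1}$ be the strict transform of $Y_i$.
Then $\sigma:W_r\to U_0$ is the blow-up of a flag ideal.
\end{lemma}
\begin{proof}
Let $\G_m$ act on $U_0$ by scaling $t$.
Suppose the action lifts to $W_i$.
It is trivial on a dense open subset of $Y_i$, and hence on $Y_i$.
So it preserves $C_i$ and lifts to $W_{i+1}$.
By induction, $\sigma$ is equivariant.

There is a positive integral combination $E$ of the total transforms of the exceptional divisors such that $-E$ is $\sigma$-ample.
Note that $E$ is $\G_m$-invariant and lies over $Y_0$.
For sufficiently divisible $a>0$, the morphism $\sigma$ is the blow-up of $I:=\sigma_*\OO(-aE)\subseteq\OO_{U_0}$; see the proof of \cite[Theorem II.7.17]{Ha}.
The ideal $I\subseteq\OO_{\PP^n}[t]$ is invariant and hence graded in $t$.
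It contains a power of $t$, since it is trivial outside $Y_0$.
So it is a flag ideal.
\end{proof}

\section{Separable deformations of Frobenius}\label{sec-def}

\begin{setup}{\bf A twisted bundle}.\label{set-bundle}
Let $e$ be a power of $p$ and set $N:=e(q-1)$.
Take two copies $U_0$ and $U_1$ of $\A^1\times\PP^n$, with coordinates $(t,[w_0:\cdots:w_n])$ and $(y,[v_0:\cdots:v_n])$ respectively.
Glue them along $t\neq0$ and $y\neq0$ by
$$t=1/y,\qquad [w_0:w_1:\cdots:w_n]=[v_0:t^ev_1:\cdots:t^ev_n].$$
The result is a $\PP^n$-bundle $P_e$ over $\PP^1$.
The open subset $\{v_0\ne0\}$ of $U_1$ is $\A^{n+1}$, with coordinates $y,v_1/v_0,\dots,v_n/v_0$.
A flag ideal on $U_0$ extends to $P_e$ by the unit ideal on $U_1$.
\end{setup}

\begin{lemma}\label{lem-family}
Let $s$ be the coordinate on another affine line, and set $u:=1+st^{q-1}$.
There is a morphism $\varphi:P_e\times\A^1\to P_e$ over $\F_q$ such that the following hold.
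\begin{itemize}
\item[(1)] It maps $U_1\times\A^1$ to $U_1$, and it acts on each coordinate of $\A^{n+1}$ by $x\mapsto x^q+sx$.
\item[(2)] It maps $V:=\{u\ne0\}\subseteq U_0\times\A^1$ to $U_0$, by $(t,[w],s)\mapsto(t^q/u,[w'])$, where $w_i'\equiv w_i^q \pmod{t^N}$ for $0\le i\le n$.
\end{itemize}
\end{lemma}
\begin{proof}
On $U_1\times\A^1$, set
$$y':=y^q+sy,\qquad v_0':=v_0^q,\qquad v_i':=v_i^q+sv_0^{q-1}v_i\quad(i\ge1).$$
On $V$, set
$$t':=t^q/u,\qquad w_0':=u^ew_0^q,\qquad w_i':=w_i^q+st^Nw_0^{q-1}w_i\quad(i\ge1).$$
If all the $v_i'$ vanish, then $v_0=0$ and hence all the $v_i$ vanish.
The same holds for the $w_i'$.
So both formulas define morphisms.
The two open sets cover $P_e\times\A^1$, since $u=1$ along $t=0$.

On their intersection, $y'=u/t^q=1/t'$.
Take $v_0=w_0$ and $v_i=t^{-e}w_i$ for $i\ge1$.
Then $v_0'=u^{-e}w_0'$ and
$$(t')^ev_i'=t^{eq}u^{-e}\bigl(t^{-eq}w_i^q+st^{-e}w_0^{q-1}w_i\bigr)=u^{-e}w_i'.$$
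So the two morphisms glue, and (1) is clear.
Since $e$ is a power of $p$, we have $u^e=1+s^et^N$.
This proves (2).
\end{proof}

\begin{lemma}\label{lem-ideal}
Let $I$ be a flag ideal of length $m$, and suppose $N\ge mq$.
Then
$$\varphi^{-1}I\cdot\OO_{P_e\times\A^1}=I^{[q]}\cdot\OO_{P_e\times\A^1},$$
where the right-hand side is pulled back by the first projection.
\end{lemma}
\begin{proof}
Both ideals are trivial on $U_1\times\A^1$ by Lemma \ref{lem-family}(1).
So it suffices to compare them near a point where $t=0$ and some $w_a\neq0$.
Near this point, $u$ and $w_a'/w_a^q$ are units.
The affine coordinates $z_i:=w_i/w_a$ therefore satisfy $\varphi^*z_i\equiv z_i^q\pmod{t^N}$.
For any polynomial $g$ in the $z_i$ with coefficients in $\F_q$, we get
$$\varphi^*g\equiv g(z^q)=g(z)^q\pmod{t^N}.$$

On this chart, $I$ is generated by $t^m$ and by elements $t^jg$ with $g$ as above.
Since $\varphi^*t^m=u^{-m}t^{mq}$, both ideals contain $t^{mq}$.
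Since $N\ge mq$, we have
$$\varphi^*(t^jg)\equiv u^{-j}(t^jg)^q\pmod{t^{mq}}.$$
So the two ideals coincide.
\end{proof}

Now we can state the general form of the construction.

\begin{proposition}\label{prop-lift}
Let $I$ be a flag ideal of length $m$ whose blow-up is normal.
Choose a power $e$ of $p$ with $e(q-1)\ge mq$, and let $X$ be the blow-up of $P_e$ along $I$.
Then $X$ is a normal projective compactification of $\A^{n+1}$, and the following hold.
\begin{itemize}
\item[(1)] The Lang isogeny extends to a finite Galois endomorphism $f$ of $X$, and $f^*L\cong L^{\otimes q}$ for every line bundle $L$ defined over $\F_q$.
\item[(2)] The graphs of $f$ and $F_X$ are rationally equivalent in $X\times X$.
\end{itemize}
\end{proposition}
\begin{proof}
The morphism $X\to P_e$ is an isomorphism over $U_1\supseteq\A^{n+1}$.
By Lemma \ref{lem-ideal}, the inverse image ideal of $I$ under
$$X\times\A^1\longrightarrow P_e\times\A^1\xrightarrow{\ \varphi\ }P_e$$
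is the pullback of $(I\OO_X)^{[q]}$, which is invertible.
By the universal property of the blow-up, this composition lifts to a morphism $\Phi:X\times\A^1\to X$.
Write $\Phi_s$ for its restriction to $X\times\{s\}$.
By Lemma \ref{lem-family}(1), $\Phi_0$ agrees with $F_X$ on $\A^{n+1}$ and hence everywhere, and $f:=\Phi_{-1}$ extends the Lang isogeny.

Since $X$ is normal, $\Pic(X\times\A^1)=\Pic(X)$.
So $f^*L\cong\Phi_0^*L\cong L^{\otimes q}$.
Taking $L$ ample, we see that $f$ contracts no curve and hence is finite and surjective.
The extension of function fields is that of the Lang isogeny, which is Galois with group $\F_q^{\,n+1}$.
So (1) is proved.

The graph of $\Phi$ is a closed subvariety of $X\times X\times\A^1$, flat over $\A^1$.
Its fibres over $0$ and $-1$ are the graphs of $F_X$ and $f$.
So (2) is proved.
\end{proof}

\section{Proof of Theorems \ref{main-univ} and \ref{main-conj}}\label{sec-proof}

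\begin{proof}[Proof of Theorem \ref{main-univ}]
Let $I_Z$ be the ideal of $Z$ in $\PP^n$.
The flag ideal $I:=I_Z+(t)$ is the ideal of $\{0\}\times Z$, which is smooth and of codimension at least $2$ in $U_0$.
So the variety $X$ of Proposition \ref{prop-lift} is smooth, and (1) holds.
Rationally equivalent correspondences act in the same way on cohomology, so (2) holds.
Then (3) follows from (2) and Lemma \ref{lem-blowup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-conj}]
Let $Z$ be a smooth projective variety over $\F_q$.
Take $X$, $f$, $\iota$ and $\tau$ as in Theorem \ref{main-univ}.

The map $\iota$ identifies $qF_Z^*|_{H^i(Z)}$ with the restriction of $f^*$ to an invariant subspace of $H^{i+2}(X)$.
Semisimplicity passes to invariant subspaces.
So (1) is proved.

For (2), let $\alpha\in H^{2j}(Z)$ satisfy $F_Z^*\alpha=q^j\alpha$.
Then $f^*\iota(\alpha)=q^{j+1}\iota(\alpha)$.
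By assumption, $\iota(\alpha)$ is a $\Q_\ell$-linear combination of classes of cycles on $X_k$.
Hence $\alpha=\tau\iota(\alpha)$ is such a combination on $Z_k$.
As an element of $H^{2j}(Z)(j)$, the class $\alpha$ is Galois invariant.
Averaging the cycles over their finitely many conjugates, we write $\alpha$ as a combination of classes of cycles defined over $\F_q$.
\end{proof}

\section{Rational threefolds and fourfolds}\label{sec-dim}
In this section, we prove Theorem \ref{main-dim}.
We use the following results of Abhyankar, which hold in every characteristic.

\begin{theorem}[{cf.~\cite{Ab} and \cite{Cu}}]\label{thm-res}
Let $V$ be a smooth projective threefold over $k$.
\begin{itemize}
\item[(1)] For any reduced surface in $V$, there is a sequence of blow-ups along points and smooth curves after which its strict transform is smooth.
\item[(2)] For any non-zero ideal sheaf on $V$, there is such a sequence after which its inverse image ideal is invertible.
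\end{itemize}
\end{theorem}

The next lemma is well known (cf.~\cite[Proposition 2.9]{MZ}).
We include the proof to show that the characteristic plays no role.

\begin{lemma}\label{lem-ns}
Let $f$ be a polarized endomorphism of a smooth projective variety $X$ over $k$.
Then $f^*$ is semisimple on $\NS(X)\otimes\Q$.
\end{lemma}
\begin{proof}
Write $f^*L\equiv rL$ with $L$ ample.
The invertible map $f^*/r$ fixes $L$ and maps the nef cone onto itself.
So it maps the set
$$\{D\in\NS(X)\otimes\R\mid L+D\text{ and }L-D\text{ are nef}\}$$
onto itself.
This set is a bounded neighbourhood of $0$.
Hence the positive and negative powers of $f^*/r$ are bounded, and $f^*$ is semisimple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-dim}]
We first prove (1).
If $\dim(X)\le2$, then the odd cohomology vanishes and $H^2(X)=\NS(X)\otimes\Q_\ell$.
So we are done by Lemma \ref{lem-ns}.

Suppose $\dim(X)=3$.
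By Theorem \ref{thm-res}(2), there is a birational morphism $\pi:Y\to X$, where $Y$ is obtained from $\PP^3$ by successively blowing up points and smooth curves.
Let $C_1,\dots,C_b$ be these curves.
By the blow-up formula, $H^1(Y)=H^5(Y)=0$ and $H^2(Y)$ is spanned by divisors.
Since $\pi_*\pi^*=\mathrm{id}$, the same holds for $X$.
So $f^*$ is semisimple on $H^2(X)$ by Lemma \ref{lem-ns}, and on $H^4(X)$ by Poincar\'e duality.
It remains to consider $H^3(X)$.

The blow-up formula gives an isomorphism $\bigoplus_iH^1(C_i)\to H^3(Y)$ induced by algebraic correspondences.
It identifies the cup product on $H^3(Y)$ with the negative of the orthogonal sum of the cup products on the $H^1(C_i)$.
Its inverse is therefore the negative of its adjoint, and is also algebraic.
Let $J$ be the product of the Jacobians of the $C_i$, with the product principal polarization.
Then every algebraic self-correspondence of $Y$ of degree zero acts on $H^3(Y)\cong H^1(J)$ through an element of $\End(J)\otimes\Q$.
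Moreover, taking the adjoint for the cup product is the Rosati involution $\dagger$.

Let $a:=\pi^*f^*\pi_*$ on $H^3(Y)$.
Then $a^\dagger=\pi^*f_*\pi_*$.
Since $f_*f^*=\deg f$ on the finite dimensional space $H^3(X)$, we also have $f^*f_*=\deg f$.
Hence
$$aa^\dagger=a^\dagger a=(\deg f)\,\pi^*\pi_*.$$
So $\Q[a,a^\dagger]$ is a commutative $\dagger$-stable subalgebra of $\End(J)\otimes\Q$.
If $x$ is a nilpotent element of it, then $xx^\dagger$ is nilpotent and has trace zero.
By the positivity of the Rosati involution (cf.~\cite[\S21]{Mu}), $x=0$.
Therefore the minimal polynomial of $a$ has no repeated factor.
Since $a\circ\pi^*=\pi^*\circ f^*$ and $\pi^*$ is injective, $f^*|_{H^3(X)}$ is semisimple.
So (1) is proved.

For (2), let $S$ be a smooth projective surface over $\F_q$.
Frobenius is semisimple on $H^1(S)$ by Weil's theorem for the Albanese variety (cf.~\cite[\S21]{Mu}), and hence on $H^3(S)$ by duality.
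So we only need to treat $H^2(S)$.

The surface $S_k$ is birational to a surface in $\PP^3$.
By Theorem \ref{thm-res}(1), there is a sequence
$$Y_r\to\cdots\to Y_0=\PP^3$$
of blow-ups along smooth centres $C_i\subseteq Y_i$, such that the strict transform $S'\subseteq Y_r$ of that surface is smooth.
There is also a smooth surface $S''$ which is obtained from each of $S_k$ and $S'$ by blowing up points.
Enlarging $\F_q$, we may assume that all these data are defined over $\F_q$.
Then $H^2(S'')$ is the direct sum of $H^2(S)$ and a space on which Frobenius is the scalar $q$, and similarly for $S'$.
So it suffices to show that Frobenius is semisimple on $H^2(S')$.

Identify $Y_0$ with $\{0\}\times\PP^3\subseteq W_0:=U_0$.
Inductively, let $W_{i+1}$ be the blow-up of $W_i$ along $C_i$.
The strict transform of $Y_i$ in $W_{i+1}$ is the blow-up of $Y_i$ along $C_i$, that is, $Y_{i+1}$.
Finally, let $W_{r+1}$ be the blow-up of $W_r$ along $S'\subsetneq Y_r$.
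By Lemma \ref{lem-flag}, the smooth variety $W_{r+1}$ is the blow-up of a flag ideal.
Proposition \ref{prop-lift} gives a smooth projective rational fourfold $X$ with a Galois polarized endomorphism $f$ such that $f^*=F_X^*$ on cohomology.
By construction, $X$ is the blow-up of a smooth projective fourfold along $S'$.
By Lemma \ref{lem-blowup}, $qF_{S'}^*|_{H^2(S')}$ is the restriction of $f^*$ to an invariant subspace of $H^4(X)$.
It is therefore semisimple by assumption.
So (2) is proved.
\end{proof}

\section{Some examples}

In dimension three, the Jacobian of every curve already occurs.

\begin{example}
Let $C$ be a smooth projective curve over $\F_q$.
Resolving a plane model and enlarging $\F_q$, we embed $C$ in an iterated blow-up of $\PP^2$ at rational points.
Blow up $U_0=\A^1\times\PP^2$ at the corresponding points and then along $C$, as in Lemma \ref{lem-flag}.
By Proposition \ref{prop-lift}, we get a smooth projective rational threefold $X$ with a Galois polarized endomorphism $f$, such that $H^3(X)\cong H^1(C)$ and $f^*$ acts on it as $qF_C^*$.
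If $C$ has positive genus, then $X$ has non-zero odd cohomology and hence is not toric.
\end{example}

In characteristic zero, a $\Q$-Gorenstein normal projective variety with a polarized endomorphism is log canonical; see Broustet--H\"oring \cite[Corollary 1.5]{BH}, and \cite{Me} for the int-amplified case.
Longer flag ideals show that separability is not enough for this conclusion.

\begin{example}
Let $C\subseteq\PP^2$ be a reduced curve over $\F_q$ with a rational point of multiplicity at least $5$.
Let $I:=I_C+(t^4)$.
If $g$ is a local equation of $C$, then the blow-up of $I$ is covered by the hypersurfaces
$$t^4z=g\qquad\text{and}\qquad gz'=t^4$$
in smooth fourfolds.
So it is Gorenstein.
Its singular locus is contained in the union of the fibres over $\{0\}\times\Sing(C)$ and the curve $t=g=z'=0$.
This set has codimension at least $2$, so the blow-up is normal.

By Proposition \ref{prop-lift}, we get a normal Gorenstein rational threefold $X$ with a Galois polarized endomorphism.
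In the first chart, the point with $t=z=0$ above the chosen point of $C$ is a hypersurface singularity of multiplicity $5$.
By adjunction, the exceptional divisors of its normalized blow-up have discrepancy at most $3-5=-2$.
So $X$ is not log canonical.
\end{example}

\end{document}
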